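\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp rates on perforated domains]
{Sharp homogenization rates for state-constraint Hamilton--Jacobi equations on arbitrary perforated domains}
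\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Periodic homogenization; perforated domains; state constraints; inner diameter; nonconvex Hamiltonians; optimal convergence rate}
\subjclass[2020]{35B27, 35F21, 49L25}

\begin{abstract}
Han, Jing, Mitake and Tran proved the rate $O(\ep)$ in the periodic homogenization of convex state-constraint Hamilton--Jacobi equations on perforated domains with $C^1$ boundary. We show that this rate holds for all convex Hamiltonians if and only if the domain has finite inner diameter modulo $\Z^n$. Our constants are explicit, and best possible for $n\ge3$. We then drop convexity and find, on every such domain, the optimal rate for every modulus of continuity of the Hamiltonian. Finally, on planar $C^1$ domains, each Lipschitz Hamiltonian gives the rate $o(\ep^{1/3})$, and nothing better holds in general. The last result includes the plane without holes.
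\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$. By a \emph{perforated domain} we mean any nonempty open connected set $\Om\subset\R^n$ that is invariant under integer translations. Nothing is assumed about $\partial\Om$, and $\Om=\R^n$ is allowed. With $\Om_\ep=\ep\Om$, we compare the solution of the state-constraint problem
\begin{equation}\label{eq:eps}
\begin{cases}
u^\ep_t+H(x/\ep,Du^\ep)\le0 &\text{in }\Om_\ep\times(0,\infty),\\
u^\ep_t+H(x/\ep,Du^\ep)\ge0 &\text{on }\ol\Om_\ep\times(0,\infty),\\
u^\ep(\cdot,0)=g
\end{cases}
\end{equation}
with the Lipschitz viscosity solution of the homogenized problem
\begin{equation}\label{eq:hom}
u_t+\ol H(Du)=0\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
Han, Jing, Mitake and Tran \cite[Theorem 1.1]{HJMT} proved that $|u^\ep-u|\le C\ep$ when $H$ is convex and $\partial\Om$ is $C^1$, with a constant that depends on an atlas of $\partial\Om$. We identify the property of $\Om$ that is responsible for this estimate, determine its constant, and find what replaces it when $H$ is not convex.

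\subsection{Relevant literature}
Homogenization of Hamilton--Jacobi equations on perforated domains goes back to \cite{HI,Al}. In the whole space, Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\ep^{1/3})$ for Lipschitz coercive Hamiltonians. Tran and Yu \cite{TY} obtained $O(\ep)$ for convex ones, using Burago's method of cutting curves \cite{Bu}. A quantitative form of Burago's theorem on periodic metrics is in \cite{CS}. After \cite{HJMT}, the convex theory on regular perforated domains was extended to Neumann and Dirichlet conditions \cite{MN,HT1}, and the dependence of $\ol H$ on $\Om$ was studied in \cite{HT2}. We know of no earlier rate on irregular perforated domains, or for nonconvex $H$ in the presence of holes.

For nonconvex Lipschitz Hamiltonians in the whole space, a recent preprint proves the sharp rate $\ep^{1/2}$ for $n=1$. It also gives examples with error at least $c\ep^{1/3}$ for $n\ge3$, and at least $c\ep^{1/3}|\log\ep|^{-4/3}$ for $n=2$. We know this work only through the summary in \cite[Section 1.1]{LWZ}, where it is reference [21]. The sharpness of the exponent $1/3$ in the whole space is due to it.

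\subsection{Settings}
Conditions (A1), (A2) and (A4) below are always in force, while (A3) and (A5) are used only where stated.
\begin{itemize}
\item[(A1)] $H\in C(\R^n\times\R^n)$ is $\Z^n$-periodic in its first variable.
\item[(A2)] $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(A3)] $H$ is convex in $p$.
\item[(A4)] $g$ is Lipschitz on $\R^n$, with constant at most $\ell$.
\item[(A5)] $H(y,p)\ge H(y,0)=0$ for all $y,p$.
\end{itemize}

\begin{defn}\label{def:sol}
The solution $u^\ep$ of \eqref{eq:eps} is the supremum of all $w\in C(\Om_\ep\times[0,\infty))$ that satisfy $w(\cdot,0)\le g$ and are viscosity subsolutions in $\Om_\ep\times(0,\infty)$. The number $\ol H(p)$ is the infimum of all $\mu$ such that $H(y,p+Dv)\le\mu$ holds in $\Om$, in the viscosity sense, for some periodic $v\in C(\Om)$.
\end{defn}
For $C^1$ boundaries these are the objects studied in \cite{HJMT} (Remark \ref{rem:C1}). For convex $H$, $u^\ep$ is the value function of the control problem with paths confined to $\Om_\ep$ (Lemma \ref{lem:control}).

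Let $d(x,y)$ be the infimum of the lengths of paths in $\Om$ from $x$ to $y+\Z^n$. The \emph{inner diameter} of $\Om$ modulo $\Z^n$ is
\[
\cD=\sup_{x,y\in\Om}d(x,y)\in(0,\infty].
\]
It is finite, for instance, if $\Om$ is locally the region below the graph of a continuous function. We set
\begin{gather*}
A=\sup\{H(y,p):y\in\Om,\ |p|\le\ell\},\qquad B=-\inf_{\Om\times\R^n}H,\\
M=\sup\{|p|:H(y,p)\le A\text{ for some }y\in\Om\}\ge\ell,\qquad \kappa=(M+\ell)\cD.
\end{gather*}

\subsection{Main results}
We begin with the convex case.

\begin{thm}\label{thm:convex}
Assume {\rm(A1)--(A4)} and $\cD<\infty$. For every $\ep>0$,
\[
-\kappa\ep\le u^\ep-u\le(n+1)\kappa\ep\qquad\text{in }\Om_\ep\times[0,\infty).
\]
\end{thm}

The domain enters only through $\cD$. The estimate is therefore uniform over families of holes that shrink, develop cusps or nearly touch, as long as $\cD$ stays bounded. To describe its optimality, let $C_\pm(\Om)$ be the least constants such that $\pm(u^\ep-u)\le C_\pm(\Om)(M+\ell)\ep$ for all $\ep$ and all $H,g$ satisfying (A1)--(A4).

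\begin{thm}\label{thm:sharp}
{\rm(i)} If $\cD<\infty$, then $C_-(\Om)=\cD\le C_+(\Om)\le(n+1)\cD$.

{\rm(ii)} If $n\ge3$, the supremum of $C_+(\Om)/\cD$ over smooth perforated domains is $n+1$.

{\rm(iii)} If $\cD=\infty$, there is $H$ satisfying {\rm(A1)--(A3)} such that, for $g=0$,
$\sup_{x\in\Om_\ep}(u^\ep-u)(x,t)=t$ for all $\ep,t>0$.
\end{thm}

Thus $\cD<\infty$ is necessary and sufficient. One may still ask for an interior estimate with no hypothesis on $\Om$ at all.

\begin{thm}\label{thm:interior}
Assume {\rm(A1)--(A5)} and $n=2$. For any perforated domain $\Om$ and $y_0\in\Om$, there is $C=C(\Om,y_0)$ such that
\[
-CM\ep\le (u^\ep-u)(x,t)\le\bigl(C+2d(x/\ep,y_0)\bigr)M\ep\qquad\text{in }\Om_\ep\times[0,\infty).
\]
\end{thm}
If $n\ge3$, or if (A5) is dropped, then $u^\ep$ need not converge even at an interior point (Lemma \ref{lem:nonconv}).

Next we remove convexity. By (A1), there is always a concave modulus of continuity $\om$ with
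\begin{equation}\label{eq:mod}
|H(y,p)-H(y,q)|\le\om(|p-q|)\qquad\text{for }y\in\Om,\ |p|,|q|\le M.
\end{equation}

\begin{thm}\label{thm:general}
Assume {\rm(A1), (A2), (A4)}, \eqref{eq:mod} and $\cD<\infty$. For all $\ep>0$ and $(x,t)\in\Om_\ep\times[0,\infty)$,
\[
|u^\ep(x,t)-u(x,t)|\le\inf_{N\in\N}\bigl\{N\kappa\ep+4t\,\om(\ell/\sqrt N)\bigr\}.
\]
\end{thm}

For bounded times this is $O(\cR_\om(\ep))$, where $\cR_\om(\ep)=\min_{N\in\N}\{N\ep+\om(N^{-1/2})\}$. If $\om(r)=r^\alpha$ with $0<\alpha\le1$, then $\cR_\om(\ep)$ is of order $\ep^{\alpha/(2+\alpha)}$. There is no domain and no modulus for which this rate can be improved.

\begin{thm}\label{thm:lower}
Let $\Om$ be any perforated domain, $\om\not\equiv0$ a concave modulus, and $0<\cR'(\ep)=o(\cR_\om(\ep))$. There are $H,g$ satisfying {\rm(A1), (A2), (A4)}, and \eqref{eq:mod} with a multiple of $\om$, such that
\[
\limsup_{\ep\to0}\frac{1}{\cR'(\ep)}\sup_{x\in\Om_\ep}(u^\ep-u)(x,1)=\infty.
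\]
For $\om(r)=r$, $H$ can be taken locally Lipschitz and quasiconvex in $p$.
\end{thm}

In particular, convexity cannot be weakened to quasiconvexity in Theorem \ref{thm:convex}. Our last result shows that in the plane no single Lipschitz Hamiltonian attains the rate $\ep^{1/3}$.

\begin{thm}\label{thm:plane}
Let $n=2$, and let $\partial\Om$ be $C^1$ or empty. Assume {\rm(A1), (A2), (A4)}, and \eqref{eq:mod} with $\om(r)=Kr$. For every $T>0$,
\[
\lim_{\ep\to0}\ep^{-1/3}\|u^\ep-u\|_{L^\infty(\Om_\ep\times[0,T])}=0.
\]
\end{thm}

Theorems \ref{thm:lower} and \ref{thm:plane} close the two-dimensional gap described above: the error is $\ep^{1/3}$ times a factor that always tends to $0$, and that may do so arbitrarily slowly.

Three points are left open: the best factor in Theorem \ref{thm:sharp}(ii) for $n=2$, the validity of Theorem \ref{thm:plane} for irregular boundaries, and whether for $n\ge3$ every domain carries a single Lipschitz $H$ with error of exact order $\ep^{1/3}$.

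\subsection*{Notations}
Periodic means $\Z^n$-periodic, and periodic sets and functions are identified with their images in $\T^n=\R^n/\Z^n$. Differential inequalities are meant in the viscosity sense. A cutoff is a smooth periodic function with values in $[0,1]$. We write $\N=\{1,2,\dots\}$.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} collects properties of $u^\ep$ and $\ol H$. Section \ref{sec:chains} reduces the convex case to two estimates on single paths, and Section \ref{sec:convex} proves Theorems \ref{thm:convex}--\ref{thm:interior}. Theorems \ref{thm:general} and \ref{thm:lower} are proved in Section \ref{sec:general}, and Theorem \ref{thm:plane} in Section \ref{sec:plane}. Two routine proofs are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
The rescaling $w\mapsto\ep^{-1}w(\ep\,\cdot,\ep\,\cdot)$ preserves $\ell$ and the equation in \eqref{eq:hom}. Hence it suffices to prove Theorems \ref{thm:convex}, \ref{thm:interior} and \ref{thm:general} for $\ep=1$. We write $U$ for the solution with $\ep=1$, and $U_p$ for the one with $g(y)=p\cdot y$. The next lemma is proved in Appendix \ref{app}.

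\begin{lem}\label{lem:U}
$U$ is a locally Lipschitz subsolution with $U(\cdot,0)=g$, $-A\le U_t\le B$ and $|DU|\le M$. If $w$ is a continuous subsolution on $\Om\times[s,\infty)$ and $w(\cdot,s)\le U(\cdot,s)$, then $w\le U$ there.
\end{lem}

\begin{lem}\label{lem:affine}
$\ol H$ is finite and continuous, and the infimum defining $\ol H(p)$ is attained by some $v_p$. If $|p|\le\ell$, then $|p+Dv_p|\le M$ and
\begin{equation}\label{eq:inf}
\inf_{y\in\Om}\bigl(U_p(y,T)-p\cdot y\bigr)\le-T\ol H(p)\qquad\text{for all }T>0.
\end{equation}
If moreover $\cD<\infty$, then
\begin{equation}\label{eq:affine}
|U_p(y,t)-p\cdot y+t\ol H(p)|\le\kappa .
\end{equation}
\end{lem}

\begin{proof}
We have $-B\le\ol H(p)\le\sup_{y\in\Om}H(y,p)$, the upper bound coming from $v=0$. By (A2), the functions $v$ in Definition \ref{def:sol} have bounded gradients when $p$ and $\mu$ are bounded. Using the same $v$ for nearby $p$ shows that $\ol H$ is continuous. The Arzel\`a--Ascoli theorem and stability give $v_p$. If $|p|\le\ell$, then $\ol H(p)\le A$, so $|p+Dv_p|\le M$.

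The function $W=U_p-p\cdot y$ is periodic in $y$. Set
\[
\mu=-\frac1T\inf_\Om W(\cdot,T),\qquad v(y)=\max_{0\le t\le T}\bigl(W(y,t)+\mu t\bigr).
\]
Since $W(y,T)+\mu T\ge0=W(y,0)$, the maximum is attained at some $t\in(0,T]$. If $\phi$ touches $v$ from above at $y$, then $\phi-\mu t$ touches $W$ from above at $(y,t)$, relative to $\Om\times(0,T]$. The subsolution inequality, which also holds at a terminal time, gives $H(y,p+D\phi(y))\le\mu$. Thus $\ol H(p)\le\mu$, which is \eqref{eq:inf}.

Both $W(\cdot,t)$ and $v_p$ are periodic with gradient bounded by $M+\ell$, so their oscillations are at most $\kappa$. With \eqref{eq:inf}, this gives the upper bound in \eqref{eq:affine}. The lower bound holds because $p\cdot y+v_p-\sup v_p-t\ol H(p)$ is a competitor in the definition of $U_p$.
\end{proof}

\begin{rem}\label{rem:modify}
Let $\tilde H$ satisfy (A1) and (A2). Suppose that, for $y\in\Om$, $\tilde H=H$ when $|p|\le M$ and $\tilde H>A$ when $|p|>M$. Then $\tilde H$ has the same $A$ and $M$. By the gradient bounds above, it has the same $U$, and the same $\ol H(p)$ for $|p|\le\ell$. Since $|Du|\le\ell$, it also has the same $u$.
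\end{rem}

\begin{rem}\label{rem:C1}
If $\partial\Om$ is $C^1$, the inner and Euclidean distances in $\Om$ are comparable \cite[Lemma 2.6]{HI}. So $u^\ep$ extends to a Lipschitz function on $\ol\Om_\ep\times[0,\infty)$, with constant independent of $\ep$. By Perron's argument its maximality makes it a supersolution on $\ol\Om_\ep\times(0,\infty)$, so it is the usual solution of \eqref{eq:eps}. The comparison principle for state constraints \cite{So,CDL}, applied with $v_p$, gives
\begin{equation}\label{eq:super}
v\in C(\ol\Om)\text{ periodic},\quad H(y,p+Dv)\ge\mu\text{ on }\ol\Om\quad\Longrightarrow\quad\ol H(p)\ge\mu .
\end{equation}
In particular, $\ol H(p)$ is the constant in the state-constraint cell problem.
\end{rem}

\section{Chains of paths}\label{sec:chains}
In this section (A3) holds. If $H$ is not already superlinear, we replace it by $\max\{H,|p|^2-M^2-B\}$, as Remark \ref{rem:modify} allows; this preserves (A5). The Legendre transform $L$ of $H$ is then finite, continuous and superlinear.

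A \emph{path} is a Lipschitz map $\gamma:[0,\tau]\to\Om$. It has duration $\tau>0$, displacement $z=\gamma(\tau)-\gamma(0)$ and action $\cA=\int_0^\tau L(\gamma,\dot\gamma)\,ds$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:control}
For every locally Lipschitz subsolution $w$, every path $\gamma$ and $s\ge0$,
\begin{equation}\label{eq:dpp}
w(\gamma(\tau),s+\tau)\le w(\gamma(0),s)+\cA .
\end{equation}
Moreover, $U(y,t)$ is the infimum of $g(\gamma(0))+\cA$ over all paths of duration $t$ ending at $y$.
\end{lem}

\begin{defn}
Fix $\kappa_0\ge0$. A \emph{chain} is a finite list of paths, with no condition on their endpoints. Its duration $\tau$ and displacement $z$ are the sums of those of its paths. Its cost $c$ is the sum of $\cA+\kappa_0$ over its paths.
\end{defn}

The idea of halving a curve comes from \cite{Bu,TY}. In a chain the pieces are never reconnected, and each cut simply costs $\kappa_0$. We use the Hobby--Rice theorem \cite{HR}: given $m$ integrable real functions on an interval, one can cut the interval at no more than $m$ points and divide the pieces into two groups, so that each function has the same integral over both groups.

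\begin{lem}\label{lem:half}
Given a chain with data $(\tau,z,c)$, there is a chain with duration $\tau/2$, displacement $z/2$ and cost at most $(c+(n+1)\kappa_0)/2$.
\end{lem}

\begin{proof}
Lay the time intervals of the paths end to end. Apply the Hobby--Rice theorem to the constant $1$ and the $n$ components of the velocity. This gives two chains of duration $\tau/2$ and displacement $z/2$. Together they have the original total action and at most $n+1$ additional paths. Take the cheaper one.
\end{proof}

\begin{prop}\label{prop:chain}
Let $G\subset\Om$. Suppose that every path has the following properties.
\begin{itemize}
\item[(a)] $p\cdot z-\cA\le\tau\ol H(p)+\kappa_0$ for $|p|\le\ell$.
\item[(b)] If $F$ is $\ell$-Lipschitz on $\R^n$ and $U(\cdot,s)\le F$ on $G$, then $U(\cdot,s+\tau)\le F(\cdot-z)+\cA+\kappa_0$ on $G$.
\end{itemize}
Then $U\ge u-\kappa_0$ on $\Om\times[0,\infty)$, and $U\le u+(n+1)\kappa_0$ on $G\times[0,\infty)$.
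\end{prop}

\begin{proof}
Let $E$ be the closure of the set of points $(z/\tau,c/\tau)$, taken over all chains. Chains can be repeated and merged, so $E$ is convex. The function $\hat L(v)=\inf\{a:(v,a)\in E\}$ is convex and lower semicontinuous, and inherits superlinearity from $L$. Its Legendre transform is
\[
\hat L^*(p)=\sup_{\text{chains}}\frac{p\cdot z-c}{\tau}.
\]
Let $|p|\le\ell$. Summing (a) over a chain gives $\hat L^*(p)\le\ol H(p)$. By \eqref{eq:inf} and Lemma \ref{lem:control}, the supremum of $p\cdot z-\cA$ over paths of duration $T$ is at least $T\ol H(p)$. Hence $\hat L^*(p)\ge\ol H(p)-\kappa_0/T$ for all $T$, and $\hat L^*(p)=\ol H(p)$. As $|Du|\le\ell$, the Hopf--Lax formula \cite{BE} for $\hat L^*$ gives
\begin{equation}\label{eq:HL}
u(y,t)=\inf_{\text{chains}}\Bigl\{g\Bigl(y-\frac t\tau z\Bigr)+\frac t\tau c\Bigr\}.
\end{equation}
Taking single paths of duration $t$ ending at $y$, we get $u\le U+\kappa_0$.

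For the other bound, fix $t>0$ and a chain with data $(\tau,z,c)$. For $j\in\N$ write $2^jt=N_j\tau+r_j$, with $N_j$ an integer and $0<r_j\le\tau$. Take $N_j$ copies of the chain and one constant path of duration $r_j$, and apply Lemma \ref{lem:half} $j$ times. The resulting chain has duration $t$, displacement $2^{-j}N_jz$ and cost at most $2^{-j}(N_jc+O(1))+(n+1)\kappa_0$. Apply (b) to its paths one after another, starting with $F=g$. For $y\in G$ we obtain
\[
U(y,t)\le g(y-2^{-j}N_jz)+2^{-j}(N_jc+O(1))+(n+1)\kappa_0 .
\]
Since $2^{-j}N_j\to t/\tau$, the claim follows from \eqref{eq:HL}.
\end{proof}

\section{Homogenization in the convex setting}\label{sec:convex}
\subsection{Proofs of Theorems \ref{thm:convex} and \ref{thm:interior}}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We apply Proposition \ref{prop:chain} with $G=\Om$ and $\kappa_0=\kappa$. Property (a) follows from \eqref{eq:dpp} for $w=p\cdot y+v_p-t\ol H(p)$, because the oscillation of $v_p$ is at most $\kappa$.

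For (b), let $y\in\Om$ and $\cD'>\cD$. After an integer translation of $\gamma$, the point $\gamma(\tau)$ is joined to $y$ by a curve in $\Om$ of length less than $\cD'$. Then $|\gamma(0)-(y-z)|<\cD'$. By Lemma \ref{lem:U} and \eqref{eq:dpp},
\begin{align*}
U(y,s+\tau)&\le U(\gamma(\tau),s+\tau)+M\cD'\le F(\gamma(0))+\cA+M\cD'\\
&\le F(y-z)+\cA+(M+\ell)\cD'.
\end{align*}
Let $\cD'\downarrow\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Join $y_0$ to $y_0+e_1$ and to $y_0+e_2$ by polygonal lines in $\Om$. Let $G$ be the union of their integer translates. Then $\cD_G=\sup_{G\times G}d$ is finite. The set $G$ contains periodic curves running along a horizontal and a vertical strip, together with their translates, and each of these separates the plane. Hence there is $R$ such that any path avoiding $G$ has diameter at most $R$.

By (A5), $L\ge0$, $\ol H\ge0$ and $U_t\le0$. If a path meets $G$, keep only the part between its first and last visits. This does not increase the duration or the action, and changes the displacement by at most $2R$. The preceding proof applies to this part, for $y\in G$, with $\cD_G$ in place of $\cD$. So (a) and (b) hold for the original path with $\kappa_0=(M+\ell)\cD_G+2\ell R$. If a path misses $G$, then $|z|\le R$, and (a) and (b) follow directly from the three sign conditions.

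Proposition \ref{prop:chain} now applies. The upper bound extends from $y_0+\Z^2\subset G$ to $\Om$ because $|D(U-u)|\le2M$.
\end{proof}

\subsection{Optimality and nonconvergence}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the bound $C_+\ge\cD$, and {\rm(iii)}.} Let $B_r(y_0)\subset\Om$ be a small ball and $\chi$ a cutoff supported in it, with $\chi(y_0)=1$. Take $H=|p|-1+\chi(y)$ and $g=0$. Then $A=\ell=0$ and $M=B=1$. Since $H(y_0,\cdot)\ge0$, we have $\ol H(0)=0$ and $u=0$. The function $\min\{t,(d(y,y_0)-r)_+\}$ is a subsolution almost everywhere, hence in the viscosity sense by convexity. So
\[
\min\{t,(d(y,y_0)-r)_+\}\le U(y,t)\le t .
\]
As $y_0$ and $r$ are arbitrary, both claims follow.

\emph{Step 2: the bound $C_-\ge\cD$.} Let $\delta>0$ and $d(y_0,y_1)>\cD-\delta$, and let $\Gamma$ be a path from $y_0$ to $y_1$. Mollifying $d(\cdot,y_0)$ near $\Gamma$ and multiplying by a factor close to $1$, we get a periodic function $\Phi$ on $\Om$, smooth near $\Gamma$, with $|D\Phi|\le1$ and $\Phi(y_1)-\Phi(y_0)>\cD-\delta$. Let $\chi$ be a cutoff equal to $1$ near $\Gamma$ and supported where $\Phi$ is smooth. Take
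\[
H(y,p)=\max\{|p|-1,\ \delta\chi(y)|p-D\Phi(y)|\},\qquad g=0.
\]
Then $M\le1+\delta$. Since $H\ge0$ and $H(y,D\Phi)\le0$, we have $u=0$. As $t\to\infty$, $U(\cdot,t)$ decreases locally uniformly to a function $U_\infty$ with $-\kappa\le U_\infty\le0$ and $H(y,DU_\infty)\le0$. Thus $U_\infty-\Phi$ is constant along $\Gamma$, and $U_\infty(y_0)<-\cD+\delta$. Let $\delta\to0$. With Theorem \ref{thm:convex}, this proves (i).

\emph{Step 3: proof of {\rm(ii)}.} The construction is modelled on Hedlund's example \cite{He}. Since $n\ge3$, there are disjoint circles $\Gamma_j=a_j+\R e_j$, $1\le j\le n$, in $\T^n$. Let $\Gamma_0$ and $\Gamma_{n+1}$ be two further points. For large $R$, join each of these $n+2$ sets to a common centre by an embedded arc of length $R/2$, with no other intersections. Let $\Om$ be the lift of a thin smooth regular neighbourhood of this graph. It is connected, because the circles generate $\Z^n$. If it is thin enough, then $\cD\le R+2$, and there are closed neighbourhoods $N_j\subset\Om$ of $\Gamma_j$ such that $N_0,\dots,N_n,\Gamma_{n+1}$ are at mutual $d$-distance at least $R-1$.

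Let $\chi_j$ be a cutoff supported in $N_j$ and equal to $1$ on $\Gamma_j$. For $0<\ell\le\frac12$, take $g(x)=\ell|x|$ and
\[
H(y,p)=\max\Bigl\{|p|^2-1,\ \sum_{j=1}^n\chi_j(y)p_j+\sum_{j=0}^n\chi_j(y)-1\Bigr\}.
\]
Then $M\le1+\ell$, $L\ge0$, and $L(y,v)\ge|v|$ outside $\bigcup N_j$. Resting at $\Gamma_0$ and moving along $\Gamma_j$ with velocity $e_j$ have zero action. So \eqref{eq:HL} gives $u(\cdot,1)\le0$ on the simplex with vertices $0,e_1,\dots,e_n$.

Choose $x=x_\ep$ tending to $\frac1{n+1}(1,\dots,1)$, with $x/\ep$ projecting to $\Gamma_{n+1}$. Let $\gamma$ be a path of duration $1/\ep$ ending at $x/\ep$, and put $J=g(\ep\gamma(0))+\ep\cA$. For $|p|\le\ell$,
\[
J\ge p\cdot x-\max_sH(\gamma(s),p).
\]
If $\gamma$ misses $N_j$ with $j\ge1$, the choice $p=\ell e_j$ gives $J\ge\ell x_j$. If it misses $N_0$, the choice $p=-\ell n^{-1/2}(1,\dots,1)$ gives $J\ge\ell n^{-1/2}(1-\sum x_j)$. Both bounds have positive limits as $\ep\to0$. Otherwise $\gamma$ visits all of $N_0,\dots,N_n$ and ends at $\Gamma_{n+1}$. It then makes $n+1$ passages between different sets, so $J\ge(n+1)(R-1)\ep$. For small $\ep$ we conclude that $(u^\ep-u)(x,1)\ge(n+1)(R-1)\ep$. Hence
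\[
\frac{C_+(\Om)}{\cD}\ge\frac{(n+1)(R-1)}{(1+2\ell)(R+2)}.
\]
Let $\ell\to0$ and $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:nonconv}
For every $n\ge2$ there are a perforated domain containing $0$ and $H,g$ satisfying {\rm(A1)--(A4)} such that $u^\ep(0,1)$ has no limit as $\ep\to0$. For $n\ge3$, $H$ can also be taken to satisfy {\rm(A5)}.
\end{lem}

\begin{proof}
First let $n=2$, and use polar coordinates $(r,\vartheta)$ about $(\frac12,\frac12)$. Let $f=0$ on $[\frac14,\frac38]$. As $r$ decreases from $\frac14$ to $\frac18$, let the graph of $f$ run through infinitely many consecutive tents of heights $h_k\ge3$. Put $S_k=h_1+\dots+h_k$. By alternating long runs of $3$'s with large heights, we arrange that
\[
\limsup_{k\to\infty} h_k/S_k>0,\qquad \liminf_{k\to\infty}\ \max_{i\le k}h_i/S_k=0 .
\]
In the unit square, let $\Om$ consist of $\{r>\frac38\}$ and the corridor $\{\frac18<r\le\frac38,\ |\vartheta-f(r)|<1\}$. The last inequality selects a smooth real branch of $\vartheta$ in the corridor. Let $\Phi=\chi(r)\vartheta$ there and $\Phi=0$ elsewhere, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $r\le\frac14$ and $\chi=0$ for $r\ge\frac13$. Since $D\vartheta$ does not depend on the branch, $D\Phi$ extends to a continuous periodic field $b$ on $\R^2$.

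Take $H=|p-b(y)|$ and $g=0$. Then $U-\Phi$ is the maximal subsolution of $w_t+|Dw|=0$ with initial value $-\Phi$. Therefore
\[
u^\ep(0,1)=-\ep\, m(1/\ep),\qquad m(t)=\sup\{\Phi(y):d(0,y)\le t\}.
\]
Following the curve $\vartheta=f(r)$ gives $m(CS_k)\ge h_k$. Passing the $i$-th tent takes length at least $(h_i-2)/8\ge h_i/24$, so $m(S_k/25)\le1+\max_{i\le k}h_i$. Thus $m(t)/t$ has no limit.

For $n\ge3$, write $p=(p',p'')\in\R^2\times\R^{n-2}$. On $\Om\times\R^{n-2}$ take $H=|p'-p_3b(y')|+|p''|$ and $g=x_3$. By translation invariance in $x''$, the solution is $x_3-t$ plus the planar solution.
\end{proof}

\section{Homogenization without convexity}\label{sec:general}
\subsection{Proof of Theorem \ref{thm:general}}
We double the variables in discrete time, in the spirit of the error estimates for monotone schemes in \cite{CL}. The balance of scales is that of \cite{CDI}. Only maximality is used, so no condition on $\partial\Om$ is needed.

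Let $\pi$ be the projection onto $\{|p|\le M\}$. By Remark \ref{rem:modify}, we may replace $H$ by
\begin{equation}\label{eq:global}
H(y,\pi p)+\delta|p-\pi p|,
\end{equation}
which has modulus $\om(r)+\delta r$, and let $\delta\to0$ at the end. So we assume that \eqref{eq:mod} holds for all $p,q$, and that $\om\not\equiv0$. By its definition, $\ol H$ has the same modulus. For $\rho,\lambda,h>0$ put
\[
K=\om(\rho)/\rho,\qquad e=\lambda K^2h^2+h\om(\rho).
\]

\begin{lem}\label{lem:step}
Let $|p|\le\ell$, $x\in\Om$, $s\ge0$ and $c\in\R$. For either choice of sign, if
\[
\pm\bigl(U(y,s)-c-p\cdot(y-x)\bigr)\le\lambda|y-x|^2\qquad\text{for all }y\in\Om,
\]
then $\pm(U(x,s+h)-c+h\ol H(p))\le\kappa+e$. The same holds for $u$ on $\R^n$, with $0$ in place of $\kappa$.
\end{lem}

\begin{proof}
For $\eta>0$ let $\Psi(y,t)=\lambda(\sqrt{|y-x|^2+\eta^2}+Kt)^2+t\om(\rho)$. By concavity of $\om$,
\[
\Psi_t\ge K|D\Psi|+\om(\rho)\ge\om(|D\Psi|).
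\]
So subtracting $\Psi$ from a subsolution gives a subsolution. By Lemma \ref{lem:U},
\[
\pm\bigl(U(y,s+t)-c+p\cdot x-U_p(y,t)\bigr)\le\Psi(y,t).
\]
Take $(y,t)=(x,h)$, use \eqref{eq:affine}, and let $\eta\to0$. For $u$, compare with the smooth super- and subsolutions $c+p\cdot(y-x)-t\ol H(p)\pm\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\ell=0$, use \eqref{eq:affine}. Otherwise let
\[
\psi(\xi)=\max_{|q|\le\ell}\Bigl(q\cdot\xi-\frac{|q|^2}{2\lambda}\Bigr),\qquad
E(s)=\sup_{x\in\Om,\,z\in\R^n}\{U(x,s)-u(z,s)-\psi(x-z)\}.
\]
Here $\psi(0)=0$, $|D\psi|\le\ell$, $D\psi$ is $\lambda$-Lipschitz, and $\psi(\xi)\ge\ell|\xi|-\ell^2/(2\lambda)$. So $E$ is finite and $E(0)\le\ell^2/(2\lambda)$.

Fix $x,z$, and set $p=D\psi(x-z)$ and
\begin{align*}
c_1&=\sup_{x'\in\Om}\{U(x',s)-p\cdot(x'-x)-\lambda|x'-x|^2\},\\
c_2&=\inf_{z'\in\R^n}\{u(z',s)-p\cdot(z'-z)+\lambda|z'-z|^2\}.
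\end{align*}
Taylor's inequality for $\psi$ gives $c_1-c_2\le E(s)+\psi(x-z)$. Lemma \ref{lem:step} gives $U(x,s+h)-u(z,s+h)\le c_1-c_2+\kappa+2e$. Hence $E(s+h)\le E(s)+\kappa+2e$. With $h=t/N$ we obtain
\[
(U-u)(x,t)\le E(t)\le N\kappa+\frac{\ell^2}{2\lambda}+\frac{2\lambda K^2t^2}{N}+2t\om(\rho).
\]
For $\rho=\ell/\sqrt N$ and $\lambda=\ell\sqrt N/(2Kt)$, the right side equals $N\kappa+4t\om(\rho)$. Exchanging the roles of $U$ and $u$ gives the other inequality.
\end{proof}

\subsection{The optimality of the bound in Theorem \ref{thm:general}}
We build an optimal switching system with two modes (see \cite{CDE}) inside a thin tube in $\Om$. For $\Om=\R^n$ and $\om(r)=r$, the mechanism may well overlap with that of the examples reported in \cite{LWZ}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: the tube.} A polygonal line in $\Om$ from a point $y$ to $y+e_1$, in general position, projects to a loop in $\T^n$ that splits into simple loops. One of them has a displacement $\nu\in\Z^n\setminus\{0\}$. Smooth it, and take a closed tubular neighbourhood in $\Om/\Z^n$ with coordinates $(\vartheta,z)\in\R/\Z\times\ol B^{\,n-1}$. Choose $\xi$ with $\xi\cdot\nu=1$. The form $d\vartheta-\xi\cdot dy$ is exact on the tube; call a primitive $\varphi$. Extend $\varphi$ and the field $b=\partial_\vartheta$ smoothly to $\T^n$, and put $\sigma(y)=\xi\cdot y+\varphi(y)$. On the tube,
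\[
b\cdot D\sigma=1,\qquad b\cdot Dz=0 .
\]
Choose two open subtubes $N_i=\{|z-z_i|<r\}$ with disjoint closures. Let $\chi_i$ be a cutoff supported in $N_i$ and equal to $1$ near $\{z=z_i\}$. Let $\zeta_i$ be a cutoff equal to $0$ on $N_i$ and to $1$ on $N_{3-i}$.

\emph{Step 2: the Hamiltonian.} For $k\in\N$ let $\lambda_k=2^{-k}$, and let $m_k$ be a large even integer, to be chosen. Put $s_{k,j}=\lambda_k(1+j/m_k)$ for $0\le j\le m_k$. For $i=1,2$ define
\[
c_i(s)=\om\Bigl(\sum_k\ \sum_{0<j<m_k,\ j\equiv i\ (\mathrm{mod}\ 2)}\Bigl(\frac{\lambda_k}{2m_k}-|s-s_{k,j}|\Bigr)_+\Bigr).
\]
The tents do not overlap. So $c_1c_2=0$, $0\le c_i\le\om(1)$, and $c_i$ has modulus $\om$. Set
\[
R=\om(1)+(1+\|b\|_\infty)\bigl(\|D\sigma\|_\infty+\max_i\|D\zeta_i\|_\infty\bigr),\qquad g(x)=(\xi\cdot x)_+,
\]
\[
H(y,p)=\max\Bigl\{|p|-R,\ b\cdot p-\sum_{i=1}^2\chi_ic_i(b\cdot p)-R(1-\chi_1-\chi_2)\Bigr\}.
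\]
This $H$ has the required continuity. If $\om(r)=r$, the second entry is a nondecreasing function of $b\cdot p$, so $H$ is quasiconvex.

\emph{Step 3: an upper bound for $u$.} Let $s\in[0,1]$, and let $v$ be periodic with $H(y,s\xi+Dv)\le\mu$. Choose $i$ with $c_i(s)=0$. For small $\eta$, the maximum of $v-s\varphi-|z-z_i|^2/\eta$ over $\ol N_i$ is attained at an interior point where $\chi_i=1$. There $q=sD\sigma+D|z-z_i|^2/\eta$ satisfies $b\cdot q=s$, so $\mu\ge H(y,q)\ge s$. Thus $\ol H(s\xi)\ge s$. It follows that $(\xi\cdot x-t)_+$ is a supersolution of \eqref{eq:hom}, and $u\le(\xi\cdot x-t)_+$.

\emph{Step 4: a subsolution.} Fix $k$, drop it from the notation, and define $\ep$ by
\begin{equation}\label{eq:epk}
\ep m^2/4=\om\bigl(\lambda/(2m)\bigr).
\end{equation}
For $0\le j\le m$ let
\[
P_j(x,t)=s_j\bigl(\ep\sigma(x/\ep)-t\bigr)+\ep j(m-j)(1-e^{-t}).
\]
Put $Q_j=P_j$ for $j=0,m$. For $0<j<m$ with $j\equiv i \pmod 2$, put $Q_j=P_j-\ep\zeta_i(x/\ep)$. We claim that $w=\max_jQ_j$ is a subsolution. It suffices to check the inequality for $Q_j$ at points where $Q_j=w$.

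If $x/\ep\notin N_1\cup N_2$, then $H(x/\ep,DQ_j)\le-\om(1)$ and $\partial_tQ_j\le\om(1)$. Suppose that $x/\ep\in N_i$. For $0<j<m$ we have
\[
P_j=\tfrac12(P_{j-1}+P_{j+1})+\ep(1-e^{-t}).
\]
If such a $j$ has the parity of $3-i$, then $Q_j=P_j-\ep<\max\{Q_{j-1},Q_{j+1}\}$, so $Q_j\ne w$. For every other $j$ we have $Q_j=P_j$ nearby, and by \eqref{eq:epk},
\[
H(x/\ep,DQ_j)\le s_j-c_i(s_j),\qquad \partial_tQ_j\le-s_j+\ep j(m-j)\le-s_j+c_i(s_j).
\]
This proves the claim.

\emph{Step 5: conclusion.} Since $w(\cdot,0)\le g+\ep\|\varphi\|_\infty$, we have $u^\ep\ge Q_{m/2}-\ep\|\varphi\|_\infty$. As $\xi\cdot\nu=1$, there is $x\in\Om_\ep$ with $|\xi\cdot x-1|\le\ep$. For large $m$,
\[
(u^\ep-u)(x,1)\ge\ep\bigl(m^2/8-3-2\|\varphi\|_\infty\bigr)\ge\ep m^2/16 .
\]
Concavity and \eqref{eq:epk} give $\cR_\om(\ep)\le\ep m^2+\om(1/m)\le\ep m^2/\lambda$. So the error at $\ep=\ep_k$ is at least $\lambda_k\cR_\om(\ep_k)/16$. For fixed $k$, $\ep_k\to0$ as $m_k\to\infty$. Choose $m_k$ so large that $\ep_k<1/k$ and $\lambda_k\cR_\om(\ep_k)\ge16k\,\cR'(\ep_k)$.
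\end{proof}

\section{Lipschitz Hamiltonians in two dimensions}\label{sec:plane}
We work under the hypotheses of Theorem \ref{thm:plane}. Using \eqref{eq:global}, we may assume that $H(y,\cdot)$ and $\ol H$ are $K$-Lipschitz on $\R^2$, with $K\ge1$.

In the preceding example, the error comes from subsolutions with slightly different slopes that occupy different parts of the cell. The next lemma shows that on $\T^2$ such subsolutions can beat $\ol H$ by $\delta$ only if their slopes and levels straddle one of $o(1/\delta)$ planes.

\begin{lem}\label{lem:planes}
Let $N\in\N$ and $\eta,C_0>0$. There are $r>0$ and finite families $\cB_\delta$, $0<\delta<1$, of affine planes in $\R^3$ meeting $\ol B_{C_0}$, such that $\delta\,\#\cB_\delta\to0$ as $\delta\to0$ and the following holds.

Let $V_a$ be at most $N$ periodic $C_0$-Lipschitz functions on $\R^2$, and let $V=\max_aV_a$. Let $(p_a,\mu_a)\in\ol B_{C_0}$ satisfy $|p_a-p_b|\le r$ and $\mu_a+\delta\le\ol H(p_a)$ for all $a,b$. Suppose that
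\[
H(y,p_a+DV_a)\le\mu_a\qquad\text{in }\Om\cap\{V_a>V-\eta\}.
\]
Then two of the points $(p_a,\mu_a)$ lie on opposite sides of a plane in $\cB_\delta$, both at distance at least $\delta/(4K)$ from it.
\end{lem}

\begin{proof}
\emph{Step 1: finitely many configurations.} Discard the indices for which $\{V_a>V-\eta\}$ is empty, and subtract $V(0)$ from every $V_a$. By the Arzel\`a--Ascoli theorem, the possible tuples $(V_a)$ form a totally bounded set. Put $\beta=\eta/(40N)$ and fix a finite $\beta$-net of this set. Let $(W_a)$ be an element of the net with $\|V_a-W_a\|_\infty\le\beta$ for all $a$.

For an open set $O\subset\T^2$, let $S(O)\subset\R^2$ be the span of the displacements of the loops in $O$. Given constants $c_a\in[0,\eta/2]$, set
\[
O_a(\tau)=\Bigl\{W_a+c_a+\tau>\max_{b\ne a}(W_b+c_b)\Bigr\}.
\]
When the other constants are fixed, $S(O_a(\tau))$ is nondecreasing in $c_a+\tau$, so it jumps at most twice. Hence the set of $c_a$ with $S(O_a(0))\ne S(O_a(8\beta))$ has measure at most $16\beta$. Since $16\beta N<\eta/2$, Fubini's theorem lets us fix constants, depending only on $(W_a)$, such that
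\[
S_a:=S(O_a(0))=S(O_a(8\beta))\qquad\text{for every }a .
\]
The sets $O_a(0)$ are disjoint. Disjoint loops in $\T^2$ have intersection number zero, and hence parallel displacements. So one of the following holds:
\begin{itemize}
\item[(I)] all the $S_a$ lie in one line $\R e$, where $|e|=1$;
\item[(II)] $S_{a^*}=\R^2$ for one index $a^*$, and $S_a=\{0\}$ for all others.
\end{itemize}

Put $O_a=O_a(7\beta)$. These sets cover $\T^2$, and $O_a\subset\{V_a>V-\eta\}$ because $9\beta<\eta/2$. For $q\perp S_a$, the form $q\cdot dy$ has a primitive $\pi_{a,q}$ on $O_a(8\beta)\supset\ol O_a$, which we take linear in $q$. Choose $r$ such that, for every element of the net, $|\pi_{a,q}|\le\beta$ on $O_a$ whenever $|q|\le2r$.

\emph{Step 2: local effective Hamiltonians.} Let $f_a(p)$ be the infimum of all $\mu\ge-C_0$ for which some continuous $v$ satisfies
\[
H(y,p+Dv)\le\mu\quad\text{and}\quad|v-W_a|\le2\beta\qquad\text{in }\Om\cap O_a .
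\]
We claim that, for any $p$ and any vectors $q_a\perp S_a$ with $|q_a|\le2r$,
\begin{equation}\label{eq:local}
f_a(p_a-q_a)\le\mu_a,\qquad\ol H(p)\le\max_af_a(p-q_a).
\end{equation}
For the first inequality, use $v=V_a+\pi_{a,q_a}$. In particular $f_a$ is finite, and it is $K$-Lipschitz by its definition.

For the second, let $\mu>\max_af_a(p-q_a)$. Subtracting $\pi_{a,q_a}$ from an admissible function, we get $v_a$ with $H(y,p+Dv_a)\le\mu$ and $|v_a-W_a|\le3\beta$ in $\Om\cap O_a$. Define
\[
v(y)=\max\{v_a(y)+c_a:\ y\in O_a\}.
\]
Suppose that $y\in\partial O_a$, and let $b$ maximize $W_b(y)+c_b$. Then $y\in O_b$ and $W_b(y)+c_b=W_a(y)+c_a+7\beta$, so $v_a+c_a<v_b+c_b$ near $y$. Thus $v$ is locally a maximum of continuous subsolutions, and $\ol H(p)\le\mu$.

\emph{Step 3: the planes.} Fix a finite $r$-net of $\{|p|\le C_0\}$. It contains a point $p^*$ with $|p_a-p^*|\le2r$ for all $a$.

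In case (II), \eqref{eq:local} gives $f_b(p^*)\le\mu_b$ for $b\ne a^*$, and
\[
\mu_{a^*}+\delta\le\ol H(p_{a^*})\le\max\Bigl\{\mu_{a^*},\ \max_{b\ne a^*}f_b(p^*)\Bigr\}.
\]
So $\mu_{a^*}+\delta\le f_b(p^*)\le\mu_b$ for some $b$, and the plane $\{\mu=f_b(p^*)-\delta/2\}$ has the required property. The number of such planes is bounded independently of $\delta$.

In case (I), let $F_a(s)=f_a(p^*+(s-e\cdot p^*)e)$, $F=\max_aF_a$ and $s_a=e\cdot p_a$. By \eqref{eq:local},
\[
F_a(s_a)+\delta\le\mu_a+\delta\le\ol H(p_a)\le F(s_a)\qquad\text{for every }a .
\]
Fix an index $a$, and choose $b$ with $F_b(s_a)=F(s_a)$. The function $h=F-F_b\ge0$ is $2K$-Lipschitz, with $h(s_a)=0$ and $h(s_b)\ge\delta$. Let $I$ be the component of $\{h>0\}\cap(-C_0-1,C_0+1)$ containing $s_b$. Its endpoint on the side of $s_a$ is at distance at least $\delta/(2K)$ from $s_b$. Let $s\in I$ be at distance $\delta/(4K)$ from this endpoint. Then the plane $\{e\cdot p=s\}$ has the required property.

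The pair $(e,h)$ belongs to a finite list that does not depend on $\delta$. For each pair we need two planes for every component $I$ with $|I|\ge\delta/(2K)$. The lengths of the components are summable, so
\[
\delta\,\#\{I:|I|\ge\delta/(2K)\}\le\sum_I\min\{\delta,2K|I|\}\longrightarrow0 .
\]
Let $\cB_\delta$ consist of all the planes above that meet $\ol B_{C_0}$.
\end{proof}

We now double the variables with a penalty whose Legendre transform has a crease along each of these planes. The creases prevent the slopes from straddling a plane, and there are too few of them to change the size of the penalty.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix $\theta\in(0,1)$ and put $\delta=\theta\ep^{1/3}$. Below, $C,C_0,C_1$ depend only on $\Om,H,\ell$, and $\ep$ is small depending on $\theta$. Set
\[
c=\frac1{14K},\qquad \eta=c^2\theta^3,\qquad R=\frac{C}{c\,\theta^3},\qquad \Lambda=5KR^2,
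\]
with $C$ large. Let $N$ be such that a closed ball of radius $R$ in $\R^3$ has a $c$-net of $N$ points that includes its centre. Apply Lemma \ref{lem:planes} with $N$, $\eta$ and a large $C_0$.

\emph{Step 1: the penalty.} For $P=(p,\tau)\in\R^2\times\R$, define
\[
\psi^*(P)=\frac\delta2|P|^2+\Lambda\delta^2\sum_{\Pi\in\cB_\delta}\dist\bigl((p,-\tau-2\delta),\Pi\bigr).
\]
Let $\psi$ be its Legendre transform. Then $\psi(0)\le0$, and $D\psi$ is $\delta^{-1}$-Lipschitz. Since $\delta\,\#\cB_\delta\to0$, the second term of $\psi^*$ is $o(\delta)$ on bounded sets. Hence $\psi(\xi)\ge C|\xi|-C_1\delta$.

For $X=(x,t)\in\ol\Om_\ep\times[0,\infty)$ and $Z=(z,s)\in\R^2\times[0,\infty)$, let
\[
\Phi(X,Z)=u^\ep(X)-u(Z)-\psi(X-Z)-3\delta t .
\]
By Theorem \ref{thm:general}, $u^\ep-u$ grows sublinearly in $t$, so $\Phi$ is bounded above. If $t=0$ or $s=0$, then $\Phi\le C_1\delta$. We claim that
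\begin{equation}\label{eq:claim}
\sup\Phi\le(C_1+1)\delta .
\end{equation}
Taking $Z=X$, this gives $u^\ep-u\le(C_1+1+3t)\theta\ep^{1/3}$. As $\theta$ is arbitrary, that is the desired upper bound.

\emph{Step 2: functions on the cell.} Suppose that \eqref{eq:claim} fails, and choose $(X_0,Z_0)$ with $\Phi(X_0,Z_0)\ge\sup\Phi-\ep$. Let $\xi_1,\dots,\xi_N$ be a $c\delta^2$-net of the ball of radius $R\delta^2$ centred at $\xi_1=X_0-Z_0$. Define
\begin{gather*}
\Theta(X,Z)=c\delta\sqrt{|X-X_0|^2+|Z-Z_0|^2+\ep^2},\\
\Phi_a=\Phi-\Theta-\delta^{-1}|X-Z-\xi_a|^2,\\
V_a(y)=\ep^{-1}\max\{\Phi_a(X,Z):\ x/\ep\in y+\Z^2\}\qquad(y\in\ol\Om),
\end{gather*}
and $V=\max_aV_a$. The maxima exist because $\Theta\to\infty$ at infinity. Moving $x$ and $z$ by the same vector, and using Remark \ref{rem:C1}, we see that $V_a$ is $C_0$-Lipschitz. Extend it periodically to $\R^2$ with the same constant. Since $V_1(x_0/\ep)\ge\ep^{-1}\sup\Phi-2$, we have $\ep V\ge\sup\Phi-(C_0+2)\ep$ everywhere.

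Suppose that $y\in\ol\Om$ and $V_a(y)>V(y)-\eta$, and let $(X,Z)$ attain the maximum defining $V_a(y)$. Then
\[
\Phi(X,Z)\ge\sup\Phi-(C_0+3)\ep,\qquad\Theta(X,Z)\le(C_0+3)\ep .
\]
The first inequality gives $t,s>0$. As $\ep=\delta^3/\theta^3$, the second gives $|X-Z-\xi_1|\le R\delta^2$. So $|X-Z-\xi_b|\le c\delta^2$ for some $b$. From $\Phi_b(X,Z)\le\ep V(y)<\Phi_a(X,Z)+\ep\eta$ and $\ep\eta=c^2\delta^3$, we get
\[
|X-Z-\xi_a|\le2c\delta^2 .
\]
Write $P_a=D\psi(\xi_a)=(p_a,\tau_a)$, and consider $\psi(X-Z)+\Theta+\delta^{-1}|X-Z-\xi_a|^2$. At our point, both its $X$-gradient and minus its $Z$-gradient are within $7c\delta=\delta/(2K)$ of $P_a$.

The supersolution test for $u$ at $Z$ gives $\tau_a+\ol H(p_a)\ge-\delta$. It also shows that $P_a$ is bounded in terms of the Lipschitz constant of $u$. If $y\in\Om$ and $\phi$ touches $V_a$ from above at $y$, the subsolution test for $u^\ep$ at $X$ gives
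\[
\tau_a+3\delta+H(y,p_a+D\phi(y))\le\delta .
\]

\emph{Step 3: the contradiction.} Discard the indices $a$ for which no such $y\in\ol\Om$ exists, and put $\mu_a=-\tau_a-2\delta$. Since $|P_a-P_b|\le2R\delta\le r$, the hypotheses of Lemma \ref{lem:planes} hold. Let $a,b$ be the two indices that it provides.

We have $\xi_a\in\partial\psi^*(P_a)$ and $\xi_b\in\partial\psi^*(P_b)$. Every summand of $\psi^*$ is convex, and so makes a nonnegative contribution to $(\xi_a-\xi_b)\cdot(P_a-P_b)$. The summand of the separating plane contributes at least $2\Lambda\delta^2\cdot\delta/(2K)$. Therefore
\[
5R^2\delta^3\le(\xi_a-\xi_b)\cdot(P_a-P_b)\le2R\delta^2\cdot2R\delta=4R^2\delta^3 .
\]
This contradiction proves \eqref{eq:claim}.

\emph{Step 4: the lower bound.} The function $-u^\ep$ is a subsolution on $\ol\Om_\ep\times(0,\infty)$ for the Hamiltonian $-H(y,-p)$, and $-u$ is a solution for $-\ol H(-p)$. Repeat Lemma \ref{lem:planes} and Steps 1--3 for these functions, with every subsolution inequality now imposed on $\ol\Om$ instead of in $\Om$. Coercivity was used only through the Lipschitz bounds and Theorem \ref{thm:general}, which are unaffected by the change of sign. The definition of $\ol H$ was used only at the end of the proof of \eqref{eq:local}, where \eqref{eq:super} takes its place. We obtain the same bound for $u-u^\ep$.
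\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:U}]
A continuous subsolution also satisfies the viscosity inequality at a terminal time. Hence a continuous function that is a subsolution before and after a given time is a subsolution throughout.

The function $g-At$ is a competitor in Definition \ref{def:sol}. For every competitor $w$, the function $w-Bt$ is nonincreasing in $t$. Moreover, for $h>0$, the function equal to $g-At$ for $t\le h$ and to $\max\{g-At,\ w(\cdot,t-h)-Ah\}$ for $t\ge h$ is again a competitor. Therefore $U(\cdot,0)=g$ and
\[
-Ah\le U(y,t+h)-U(y,t)\le Bh .
\]
The upper semicontinuous envelope $U^*$ is a subsolution and has the same two properties. A test function $\phi$ touching $U^*$ from above has $\phi_t\ge-A$, so $H(y,D\phi)\le A$ and $|D\phi|\le M$. Thus $U^*$ is locally Lipschitz with $|DU^*|\le M$. It is then a competitor, and $U^*=U$.

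For the last assertion, note that the function equal to $U$ for $t\le s$ and to $\max\{U,w\}$ for $t\ge s$ is a competitor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:control}]
By Jensen's inequality, the mollifications of $w$ satisfy $w_t+H(y,Dw)\le o(1)$ on compact subsets of $\Om\times(0,\infty)$. Integrating along $\gamma$ and passing to the limit gives \eqref{eq:dpp}.

Let $V$ be the infimum in the statement, with $V(\cdot,0)=g$. Then $U\le V$ by \eqref{eq:dpp}. By concatenation of paths, $V$ itself satisfies \eqref{eq:dpp}. Since $L(y,v)\ge\ell|v|-A$, deleting an initial part of a path gives $V(y,t+h)\ge V(y,t)-Ah$. Together with \eqref{eq:dpp} for constant paths and unit speed segments, this shows that $V$ is locally Lipschitz. Applying \eqref{eq:dpp} to short segments of arbitrary velocity shows that $V$ is a subsolution. Hence $V\le U$.
\end{proof}

\end{document}
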